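\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\za}{\zeta^{\mathfrak a}}
\newcommand{\zsh}{\zeta^{\mathfrak a,\mathrm{sh}}}
\newcommand{\zt}{\zeta_{\A}^{(2)}}
\newcommand{\zts}{\zeta_{\A}^{(2),\star}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\per}{per}

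\begin{document}

\title{A two-one formula and a basis theorem for finite multiple zeta values of level two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.~Kaneko, T.~Murakami and A.~Yoshihara proposed to find a basis of the finite Euler sums among the finite multiple zeta values of level two. We prove a closed formula which identifies every level-two zeta-star value with the image of one explicit Euler $\sharp$-sum under the finite period map. On these series the period map is simply truncation at $p/2$. The indices with components in $\{1,2\}$ and first component $1$ correspond to a basis of the motivic Euler sums modulo $\zeta(2)$. Their values therefore span all finite Euler sums, and their number is the conjectured dimension. We also prove the spanning part of the totally odd basis conjecture for $\sharp$-sums in which the largest summation variable has a fixed parity.
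\end{abstract}

\section{Introduction}

A \emph{letter} is a pair $a=(k,\varepsilon)$ with $k$ a positive integer and $\varepsilon=\pm1$. We write it as $k$ if $\varepsilon=1$ and as $\bar k$ if $\varepsilon=-1$, and we put $f_a(m)=\varepsilon^m/m^k$. A \emph{signed index} is a sequence $\bs=(a_1,\ldots,a_r)$ of letters $a_i=(k_i,\varepsilon_i)$. Its weight is $k_1+\cdots+k_r$ and its depth is $\dep(\bs)=r$. An \emph{index} is a signed index without bars. Set
\[
 H_n(\bs)=\sum_{1\le m_1<\cdots<m_r\le n}f_{a_1}(m_1)\cdots f_{a_r}(m_r),\qquad H_n(\emptyset)=1,
\]
and let $H_n^\star(\bs)$ be the same sum over $1\le m_1\le\cdots\le m_r\le n$. If $a_r\ne1$, the limit of $H_n(\bs)$ is the Euler sum $\zeta(\bs)$. For an index it is a multiple zeta value (MZV). Explicit bases are known on the motivic level. They were found by Brown \cite{Brown} for MZVs, and by Deligne \cite{Deligne} and Glanois \cite{Glanois} for Euler sums.

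The finite counterparts of these numbers lie in the $\Q$-algebra
\[
 \A=\prod_p\Z/p\Z\Big/\bigoplus_p\Z/p\Z,
\]
where $p$ runs over the primes. The finite Euler sum attached to $\bs$ is
\[
 \zeta_\A(\bs)=\bigl(H_{p-1}(\bs)\bmod p\bigr)_p .
\]
For an index it is a finite multiple zeta value (FMZV). Kaneko and Zagier \cite{KZ} conjectured that the FMZVs form an algebra isomorphic to that of the MZVs modulo $\zeta(2)$. Zhao \cite{ZhaoFES} extended this conjecture to Euler sums. He predicted that the span $\E_k$ of the finite Euler sums of weight $k$ has dimension $F_k$, where $F_1=F_2=1$ and $F_k=F_{k-1}+F_{k-2}$. For FMZVs, Seki \cite{Seki} has recently obtained an explicit spanning set of the conjectured size. The first non-vanishing theorems are due to Matsusaka \cite{Matsusaka} and Bachmann \cite{Bachmann}.

For an odd prime $p$ we write $N=(p-1)/2$. Kaneko, Murakami and Yoshihara \cite{KMY} attached to an index $\bk$ the level-two values
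\[
 \zt(\bk)=\bigl(H_N(\bk)\bmod p\bigr)_p,\qquad
 \zts(\bk)=\bigl(H_N^\star(\bk)\bmod p\bigr)_p .
\]
They conjectured that these values span all finite Euler sums, and that the $\zt(\bk)$ with all components odd form a basis \cite[Conjecture 1.5]{KMY}. They also predicted a weighted sum formula for the indices with components in $\{1,2\}$, which was proved by Li, Wang and Zhang \cite{LWZ}. We show that the star values of these indices already account for the whole space $\E_k$.

Let $\fA=\bigoplus_k\fA_k$ be the algebra of motivic Euler sums modulo $\zeta^{\mathfrak m}(2)$, and let $\za(\bs)$ be the class of $\zeta^{\mathfrak m}(\bs)$. The correspondence of Kaneko, Zagier and Zhao is induced by a homomorphism
\[
 \per\colon\fA\longrightarrow\A,
\]
the finite period map, which is conjectured to be injective. We recall it in Theorem \ref{thm:per}. It sends a certain quadratic expression in Euler sums to $\zeta_\A(\bs)$, so the image of a given Euler sum cannot be read off directly.

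To state the results, put $(k,\varepsilon)\oplus(k',\varepsilon')=(k+k',\varepsilon\varepsilon')$. A \emph{contraction} of $\bs$ is obtained by replacing some of its commas, possibly none, by $\oplus$. Define
\[
 \bs^\sharp=\sum_{\bt\text{ contraction of }\bs}2^{\dep(\bt)}\,\bt,\qquad \emptyset^\sharp=\emptyset .
\]
All functions of signed indices are extended linearly. To a non-empty index $\bk$ we attach a signed index $\sigma(\bk)$ of the same weight. We start with $\sigma(1)=(1)$ and $\sigma(c)=(\{1\}^{c-2},\bar2)$ for $c\ge2$, where $\{a\}^j$ means $j$ copies of $a$. If $\sigma(\bk)=(\bu,a)$ has last letter $a$, then
\begin{align}\label{eq:sigma}
 \sigma(\bk,c)=
 \begin{cases}
 (\bu,a,1)&\text{if }c=1,\\
 (\bu,a\oplus2)&\text{if }c=2,\\
 (\bu,a\oplus\bar1,\{1\}^{c-3},\bar2)&\text{if }c\ge3.
 \end{cases}
\end{align}
Let $\tau(\bk)$ be $\sigma(\bk)$ with the sign of its last letter reversed. Finally, put $\delta(\bk)=1$ if the first component of $\bk$ is $1$, and $\delta(\bk)=-1$ otherwise.

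\begin{thm}\label{thm:main}
For every non-empty index $\bk$, we have
\begin{align}\label{eq:main}
 \delta(\bk)\,\zts(\bk)
 =\bigl(H_N(\tau(\bk)^\sharp)\bmod p\bigr)_p
 =\tfrac12\,\zeta_\A\bigl(\tau(\bk)^\sharp\bigr)
 =\per\za\bigl(\tau(\bk)^\sharp\bigr).
\end{align}
The first two equalities hold as congruences modulo every odd prime.
\end{thm}

Thus the finite counterpart of the convergent series $\zeta(\tau(\bk)^\sharp)$ is its own partial sum up to $p/2$, and this partial sum is, up to sign, a single level-two value. For example,
\[
 \zts(1,2,1)=\per\bigl(4\za(3,\bar1)+2\za(\bar4)\bigr),\qquad
 \zt(3)=-\per\bigl(4\za(1,2)+2\za(3)\bigr).
\]

Let $I_k$ be the set of indices of weight $k$ with all components in $\{1,2\}$ and first component $1$. It has $F_k$ elements. Theorem \ref{thm:main} leads to the following basis theorem.

\begin{thm}\label{thm:basis}
Let $k\ge1$.
\begin{enumerate}[\rm(i)]
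\item The elements $\za(\tau(\bk)^\sharp)$ with $\bk\in I_k$ form a basis of $\fA_k$.
\item The values $\zts(\bk)$ with $\bk\in I_k$ span $\E_k$. More precisely, a finite Euler sum of weight $k$ and depth $d$ is a $\Q$-linear combination of those $\zts(\bk)$ for which $\bk\in I_k$ has at most $d$ components equal to $1$.
\end{enumerate}
\end{thm}

These values are therefore a basis of $\E_k$ if and only if Zhao's dimension conjecture holds in weight $k$. The closest earlier results are Seki's theorem in level one and Charlton's theorem \cite{Charlton} that the motivic multiple $t$-values with components in $\{1,2\}$ form a basis of the motivic Euler sums. Both are proved by a $2$-adic analysis of matrices adapted to the family in question. Here the closed formula \eqref{eq:main} carries our family directly to the basis of Deligne and Glanois.

The first parts of \cite[Conjectures 1.5 and 1.9]{KMY} follow at once.

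\begin{cor}\label{cor:KMY}
The level-two FMZVs of weight $k$ span $\E_k$. If all components of $\bk$ are at least $2$, then $\zt(\bk)$ is a $\Z$-linear combination of ordinary FMZVs of the same weight.
\end{cor}

We also obtain a result on totally odd indices. For $e\in\{0,1\}$, let $\zeta^{(2)}_{\A,e}(\bk)$ be the part of the sum $\zt(\bk)$ in which the largest summation variable is congruent to $e$ modulo $2$.

\begin{thm}\label{thm:odd}
Fix $k\ge1$ and $e\in\{0,1\}$. Let $\bl$ run over the $F_k$ indices of weight $k$ with all components odd. Then the values $\zeta^{(2)}_{\A,e}(\bl^\sharp)$ are the images under $\per$ of a basis of $\fA_k$. In particular, they span $\E_k$.
\end{thm}

The sum of the two values for $e=0$ and $e=1$ is $2^{\dep(\bl)}\zt(\bl)$ plus terms of lower depth. So each half of the conjectural basis of \cite{KMY}, in its $\sharp$-form, has the expected spanning property. We do not prove this property for the sum of the two halves, and the second parts of \cite[Conjectures 1.5 and 1.9]{KMY} remain open. We also make no claim of linear independence in $\A$.

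The proof of Theorem \ref{thm:main} has two steps. Zhao's finite two-one formula \cite{ZhaoTwoOne} writes $H_n^\star(\bk)$ as a $\sharp$-sum with a binomial kernel, and at $n=N$ this kernel is congruent to a sign. The extra sign turns an antipode relation into the statement that symmetrization acts on $\tau(\bk)^\sharp$ as multiplication by $2$. The next section contains these two steps, the known motivic results that we need, and the proofs of the theorems.

\section{Sharp sums and the proofs}

We begin with the binomial kernel. For integers $0\le m\le n$, put
\[
 K(n,m)=\frac{(n!)^2}{(n-m)!\,(n+m)!}=\prod_{j=1}^m\frac{n+1-j}{n+j},
\]
and put $K(n,m)=0$ for $m>n$. In the next two lemmas we also allow the auxiliary letters $\bar0=(0,-1)$ and $\omega=(-1,1)$. Thus $f_{\bar0}(m)=(-1)^m$ and $f_\omega(m)=m$. For non-empty $\bs$, define
\[
 h_m(\bs)=H_m(\bs^\sharp)-H_{m-1}(\bs^\sharp),\qquad
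 B_n(\bs)=\sum_{m=1}^nK(n,m)\,h_m(\bs).
\]
Here $h_m(\bs)$ collects the terms whose largest variable is $m$. Hence
\begin{align}\label{eq:h-merge}
 h_m(a)=2f_a(m),\qquad h_m(\bu,a\oplus b)=f_b(m)\,h_m(\bu,a).
\end{align}
In a contraction of $(\bs,b)$ the last comma is either replaced or kept. For non-empty $\bs$ this gives
\begin{align}\label{eq:h-append}
 h_m(\bs,b)=f_b(m)\Bigl(h_m(\bs)+2\sum_{1\le l<m}h_l(\bs)\Bigr).
\end{align}

\begin{lem}\label{lem:kernel}
For $n\ge1$ we have $B_n(\omega)=n$ and $B_n(\bar0)=-1$. Moreover, for any letter $a$ and any possibly empty $\bu$,
\begin{align}
 B_n(\bu,a\oplus2)&=\sum_{l=1}^n l^{-2}B_l(\bu,a),\label{eq:B-sum}\\
 B_n(\bu,a,\omega)&=n\,B_n(\bu,a),\label{eq:B-up}\\
 B_n(\bu,a\oplus\bar1,\bar0)&=n^{-1}B_n(\bu,a).\label{eq:B-down}
\end{align}
\end{lem}

\begin{proof}
The definition of $K$ gives $K(n,m)-K(n-1,m)=m^2n^{-2}K(n,m)$. By \eqref{eq:h-merge},
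\[
 B_n(\bu,a\oplus2)-B_{n-1}(\bu,a\oplus2)=n^{-2}B_n(\bu,a).
\]
Since $B_0=0$, we get \eqref{eq:B-sum}.

Now fix $n$ and put $T_m=(n+m)K(n,m)$. For $0\le m\le n$ we have $T_{m+1}=(n-m)K(n,m)$, and so
\[
 2mK(n,m)=T_m-T_{m+1},\qquad 2nK(n,m)=T_m+T_{m+1}.
\]
As $T_{n+1}=0$, telescoping gives, for $0\le l\le n$,
\begin{align}
 lK(n,l)+2\sum_{m=l+1}^n mK(n,m)&=nK(n,l),\label{eq:tel1}\\
 (-1)^lK(n,l)+2\sum_{m=l+1}^n(-1)^mK(n,m)&=(-1)^l\,\frac ln\,K(n,l).\label{eq:tel2}
\end{align}
The case $l=0$ says that $B_n(\omega)=n$ and $B_n(\bar0)=-1$.

By \eqref{eq:h-append}, $B_n(\bu,a,\omega)$ is the sum over $1\le l\le n$ of $h_l(\bu,a)$ times the left-hand side of \eqref{eq:tel1}. This proves \eqref{eq:B-up}. Likewise, $B_n(\bu,a\oplus\bar1,\bar0)$ is the sum over $1\le l\le n$ of $(-1)^ll^{-1}h_l(\bu,a)$ times the left-hand side of \eqref{eq:tel2}. This proves \eqref{eq:B-down}.
\end{proof}

\begin{lem}\label{lem:two-one}
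Let $\bk$ be a non-empty index. For all $n\ge1$,
\begin{align}\label{eq:two-one}
 H_n^\star(\bk)=\delta(\bk)\,B_n(\sigma(\bk)).
\end{align}
For every odd prime $p$,
\begin{align}\label{eq:half}
 H_N^\star(\bk)\equiv\delta(\bk)\,H_N\bigl(\tau(\bk)^\sharp\bigr)\pmod p .
\end{align}
\end{lem}

\begin{proof}
We use induction on the depth, by means of
\begin{align}\label{eq:star-rec}
 H_n^\star(\bk,c)=\sum_{l=1}^n l^{-2}\cdot l^{2-c}H_l^\star(\bk).
\end{align}
Since $\bar0\oplus\bar1=1$, applying \eqref{eq:B-down} $c-2$ times gives
\[
 l^{2-c}B_l(\bu,a)=B_l(\bu,a\oplus\bar1,\{1\}^{c-3},\bar0)\qquad(c\ge3).
\]
For $c=1$ we use \eqref{eq:B-up} instead. Because $\omega\oplus2=1$ and $\bar0\oplus2=\bar2$, it follows from \eqref{eq:B-sum} that
\begin{align}\label{eq:step}
 \sum_{l=1}^n l^{-c}B_l(\bu,a)=
 \begin{cases}
 B_n(\bu,a,1)&\text{if }c=1,\\
 B_n(\bu,a\oplus2)&\text{if }c=2,\\
 B_n(\bu,a\oplus\bar1,\{1\}^{c-3},\bar2)&\text{if }c\ge3.
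 \end{cases}
\end{align}
In view of \eqref{eq:sigma} and \eqref{eq:star-rec}, this is the inductive step. In depth one we have
\[
 H_n^\star(1)=\sum_{l=1}^nl^{-2}B_l(\omega)=B_n(1).
\]
For $c\ge2$, formula \eqref{eq:step} with $\bu=\emptyset$ and $a=\bar0$ gives
\[
 H_n^\star(c)=-\sum_{l=1}^nl^{-c}B_l(\bar0)=-B_n(\{1\}^{c-2},\bar2).
\]
This proves \eqref{eq:two-one}.

Now take $n=N$. For $1\le j\le N$ the positive integers $N+1-j$ and $N+j$ have sum $p$. Hence $K(N,m)\equiv(-1)^m\pmod p$ for $m\le N$. By \eqref{eq:h-merge} with $b=\bar0$, we have $(-1)^mh_m(\sigma(\bk))=h_m(\tau(\bk))$. Summing over $1\le m\le N$ gives \eqref{eq:half}.
\end{proof}

\begin{rem}
Identity \eqref{eq:two-one} is Zhao's finite form \cite{ZhaoTwoOne} of the generalized two-one formula, which goes back to a conjecture of Ohno and Zudilin \cite{OZ}. We have included a proof to fix the conventions. The kernel $K$ was used by Hessami Pilehrood, Hessami Pilehrood and Tauraso \cite{HHT}, who also applied it to the half-range sums with indices $(\{2\}^a,1,\{2\}^b)$ and $(\{2\}^a,3,\{2\}^b)$.
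\end{rem}

We turn to symmetrization. Let $\fH$ be the $\Q$-vector space with the signed indices as a basis. It carries the harmonic product $*$, in which letters are merged by $\oplus$. Each $H_n$ is an algebra homomorphism on $\fH$. For a letter $a=(k,\varepsilon)$, put $\eta(a)=(-1)^k\varepsilon$. Then $\eta(a\oplus b)=\eta(a)\eta(b)$, and for odd $p$,
\begin{align}\label{eq:reflect}
 f_a(p-m)\equiv\eta(a)f_a(m)\pmod p\qquad(0<m<p).
\end{align}
Define a linear map $S\colon\fH\to\fH$ by
\[
 S(a_1,\ldots,a_r)=\sum_{i=0}^r\eta(a_{i+1})\cdots\eta(a_r)\;(a_1,\ldots,a_i)*(a_r,\ldots,a_{i+1}).
\]
Split the sum $H_{p-1}(\bs)$ according to the number $i$ of variables below $p/2$, and apply \eqref{eq:reflect} to the remaining variables. As in \cite[Proposition 1.7]{KMY}, this gives
\begin{align}\label{eq:split}
 H_{p-1}(\bs)\equiv H_N(S(\bs))\pmod p .
\end{align}
The next lemma is the central point of the proof.

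\begin{lem}\label{lem:eigen}
Let $\bs=(a_1,\ldots,a_r)$ be a non-empty signed index with
\begin{align}\label{eq:pattern}
 \eta(a_1)=\cdots=\eta(a_{r-1})=-1,\qquad\eta(a_r)=1 .
\end{align}
Then $S(\bs^\sharp)=2\,\bs^\sharp$. Moreover, $\bs=\tau(\bk)$ satisfies \eqref{eq:pattern} for every non-empty index $\bk$.
\end{lem}

\begin{proof}
For $0\le i\le r$, put $P_i=(a_1,\ldots,a_i)^\sharp*(a_r,\ldots,a_{i+1})^\sharp$. Choosing a contraction of $\bs$ and a place to cut it is the same as choosing $i$ and contracting the two pieces separately. Since $\eta$ is multiplicative, we obtain
\begin{align}\label{eq:S-sharp}
 S(\bs^\sharp)=\sum_{i=0}^r\eta(a_{i+1})\cdots\eta(a_r)\,P_i
 =P_r-\sum_{i=0}^{r-1}(-1)^{r-i}P_i .
\end{align}
On the other hand, for arbitrary letters $a_1,\ldots,a_r$ we have
\begin{align}\label{eq:antipode}
 \sum_{i=0}^r(-1)^{r-i}P_i=0 .
\end{align}
This is Yamamoto's antipode relation \cite{Yamamoto} at the interpolation parameter $1/2$. It can be checked as follows.

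Work in $R=\Q[x_1,\ldots,x_r,v_1,\ldots,v_r]/(v_1^2-1,\ldots,v_r^2-1)$. In the definition of $H_r$, replace $f_{(k,\varepsilon)}(m)$ by $g_{(k,\varepsilon)}(m)=x_m^kv_m^{(1-\varepsilon)/2}$. The result is an algebra homomorphism $G\colon\fH\to R$. It is injective in depth at most $r$, because distinct signed indices give non-empty sums of monomials with no monomial in common. Take non-commuting variables $X_1,\ldots,X_r$ and put $X(m)=\sum_jg_{a_j}(m)X_j$. Since $(1+X)/(1-X)=1+2X+2X^2+\cdots$, the coefficient of $X_1\cdots X_i$ in
\[
 \frac{1+X(1)}{1-X(1)}\cdots\frac{1+X(r)}{1-X(r)}
\]
is $G\bigl((a_1,\ldots,a_i)^\sharp\bigr)$. The inverse of this product is obtained by reversing the order of the factors and changing the sign of every $X(m)$. Its coefficient of $X_{i+1}\cdots X_r$ is therefore $(-1)^{r-i}G\bigl((a_r,\ldots,a_{i+1})^\sharp\bigr)$. The coefficient of $X_1\cdots X_r$ in the product of the two series is zero, and \eqref{eq:antipode} follows.

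By \eqref{eq:S-sharp} and \eqref{eq:antipode}, we have $S(\bs^\sharp)=2P_r=2\,\bs^\sharp$.

Finally, $\eta(1)=\eta(\bar2)=-1$ and $\eta(2)=\eta(\bar1)=1$. So \eqref{eq:sigma} shows by induction that $\eta=-1$ on every letter of $\sigma(\bk)$. Reversing the sign of the last letter gives \eqref{eq:pattern}.
\end{proof}

We now recall the motivic input. Motivic Euler sums satisfy the regularized double shuffle relations; see \cite{Goncharov,Racinet}. In particular, $\za$ extends uniquely to an algebra homomorphism $\za\colon(\fH,*)\to\fA$ with $\za(1)=0$. We write $\zsh(\bs)$ for the shuffle-regularized value with $\zsh(1)=0$. It is a $\Z$-linear combination of convergent values of the same weight and depth. Let $D_r\fA_k$ be the span of the convergent values of weight $k$ and depth at most $r$.

\begin{thm}[Jarossay \cite{Jarossay1,Jarossay2}, Chatzistamatiou \cite{Chatz}]\label{thm:per}
There is a $\Q$-algebra homomorphism $\per\colon\fA\to\A$ such that, for every $\bs=(a_1,\ldots,a_r)$,
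\begin{align}\label{eq:per}
 \zeta_\A(\bs)=\per\Bigl(\sum_{i=0}^r\eta(a_{i+1})\cdots\eta(a_r)\,\zsh(a_1,\ldots,a_i)\,\zsh(a_r,\ldots,a_{i+1})\Bigr).
\end{align}
\end{thm}

\begin{rem}
The cited results combine as follows. For odd $p$, Deligne's $p$-adic Euler sums define a homomorphism $x\mapsto x_p$ from $\fA$ to $\Q_p$; see \cite{DG,Yamashita}. By \cite{Chatz}, the $p$-adic Euler sums of weight $k$ lie in $\sum_{n\ge k}(p^n/n!)\Z_p$. One puts $\per(x)=(p^{-k}x_p\bmod p)_p$ for $x\in\fA_k$. Jarossay's formula expands $p^kH_{p-1}(\bs)$, for $\bs$ of weight $k$, as a series of integer multiples of products of $p$-adic Euler sums. Its part of weight $k$ is the sum in \eqref{eq:per}, and all other terms have larger weight. They vanish modulo $p^{k+1}$ when $p>k+1$. In level one this argument is due to Akagi, Hirose and Yasuda; see \cite{Rosen}.
\end{rem}

For an index $\bl=(l_1,\ldots,l_r)$, write $\bl'=(l_1,\ldots,l_{r-1},\overline{l_r})$. Let $O_{k,r}$ be the set of indices of weight $k$ and depth $r$ with all components odd. Let $\Z_{(2)}$ be the ring of rational numbers with odd denominator, and let $L_{k,r}$ be the $\Z_{(2)}$-span of the $\za(\bl')$ with $\bl\in O_{k,r}$. The next statement is the case of level two of \cite[Theorem 4.3]{Glanois}, taken modulo $\zeta^{\mathfrak m}(2)$.

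\begin{thm}[Deligne \cite{Deligne}, Glanois \cite{Glanois}]\label{thm:DG}
Let $k\ge1$. The elements $\za(\bl')$ with $\bl\in O_{k,r}$ and $r\le d$ form a basis of $D_d\fA_k$. Every convergent $\za(\bs)$ of weight $k$ and depth $r$ belongs to $L_{k,r}+D_{r-1}\fA_k$.
\end{thm}

The two regularizations give the same symmetric values modulo $\zeta(2)$. This is well known \cite{KZ,ZhaoFES}, and we record it in the form that we need.

\begin{lem}\label{lem:reg}
For a signed index $\bs$ of weight $k\ge1$ and depth $r$, we have
\[
 \zeta_\A(\bs)=\per\za(S(\bs)),\qquad
 \za(S(\bs))\in L_{k,r}+D_{r-1}\fA_k .
\]
\end{lem}

\begin{proof}
Take a non-commuting variable $y_a$ for each letter $a$, and write $y_{\bt}$ for the word attached to $\bt$. Put $Z=\sum_{\bt}\za(\bt)y_{\bt}$ and $Z^{\mathrm{sh}}=\sum_{\bt}\zsh(\bt)y_{\bt}$. The regularization relation \cite{IKZ,Racinet} reads
\[
 Z^{\mathrm{sh}}=Z\,\Gamma(y_1),\qquad
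 \Gamma(y)=\exp\Bigl(\sum_{n\ge2}\frac{(-1)^n}{n}\za(n)y^n\Bigr).
\]
Since $\za(n)=0$ for even $n$, we have $\Gamma(y)\Gamma(-y)=1$. Let $\iota$ be the anti-automorphism with $\iota(y_a)=\eta(a)y_a$. Then
\[
 Z^{\mathrm{sh}}\,\iota(Z^{\mathrm{sh}})=Z\,\Gamma(y_1)\Gamma(-y_1)\,\iota(Z)=Z\,\iota(Z).
\]
Comparing the coefficients of $y_{\bs}$ shows that the sum in \eqref{eq:per} equals $\za(S(\bs))$. This gives the first assertion. By the shuffle product, the same sum is a $\Z$-linear combination of convergent values of depth $r$. The second assertion now follows from Theorem \ref{thm:DG}.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Put $w=\tau(\bk)^\sharp$. The first equality in \eqref{eq:main} is \eqref{eq:half}. By Lemma \ref{lem:eigen}, we have $S(w)=2w$. Hence \eqref{eq:split} gives
\[
 H_{p-1}(w)\equiv2H_N(w)\pmod p
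\]
for every odd prime $p$, which is the second equality. Lemma \ref{lem:reg} gives
\[
 \zeta_\A(w)=\per\za(S(w))=2\per\za(w),
\]
which is the third.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:basis}]
An element of $I_k$ with exactly $r$ components equal to $1$ has a unique expression
\[
 \bk=(1,\{2\}^{b_1},\ldots,1,\{2\}^{b_r}),\qquad b_1,\ldots,b_r\ge0.
\]
By \eqref{eq:sigma}, $\sigma(\bk)$ is the index $\bl=(2b_1+1,\ldots,2b_r+1)$. So $\sigma$ maps these elements of $I_k$ bijectively onto $O_{k,r}$, and $\tau(\bk)=\bl'$. All proper contractions of $\bl'$ have depth less than $r$, and they converge. Therefore
\begin{align}\label{eq:triangular}
 \za\bigl((\bl')^\sharp\bigr)\equiv2^r\za(\bl')\pmod{D_{r-1}\fA_k}.
\end{align}
By Theorem \ref{thm:DG} and induction on $d$, the elements $\za(\tau(\bk)^\sharp)$ with $r\le d$ form a basis of $D_d\fA_k$. The case $d=k$ is (i).

Since $\delta(\bk)=1$ on $I_k$, Theorem \ref{thm:main} shows that $\per$ maps these basis elements to the values $\zts(\bk)$, and that these values lie in $\E_k$. By Lemma \ref{lem:reg}, a finite Euler sum of weight $k$ and depth $d$ lies in $\per(D_d\fA_k)$. This proves (ii), and also that $\per(\fA_k)=\E_k$.
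\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:KMY}]
We have
\[
 \zts(\bk)=\sum_{\bl}\zt(\bl),\qquad
 \zt(\bk)=\sum_{\bl}(-1)^{\dep(\bk)-\dep(\bl)}\zts(\bl),
\]
where $\bl$ runs over the contractions of $\bk$. So the two kinds of values have the same span in each weight. This span lies in $\E_k$ by Theorem \ref{thm:main}, and it contains $\E_k$ by Theorem \ref{thm:basis}.

For the second assertion, the second formula above reduces us to star values with all components at least $2$. For such $\bk$, induction with \eqref{eq:sigma} shows that the last letter of $\sigma(\bk)$ is barred and that no other letter is. So $\tau(\bk)$ is an index. All coefficients of $\tau(\bk)^\sharp$ are even, and hence
\[
 \zts(\bk)=-\tfrac12\,\zeta_\A\bigl(\tau(\bk)^\sharp\bigr)
\]
is a $\Z$-linear combination of FMZVs.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:odd}]
For an index $\bt$ of weight $k$, let $[\bt]\in\fH$ be the sum of the $2^{\dep(\bt)}$ signed indices obtained by barring its components in all possible ways. Only even values of the summation variables survive in $\zeta_\A([\bt])$. Hence
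\[
 2^{\dep(\bt)}\zt(\bt)=2^k\zeta_\A([\bt]).
\]
For $\bl\in O_{k,r}$, define
\[
 U(\bl)=2^k\sum_{\bt\text{ contraction of }\bl}\za\bigl(S([\bt])\bigr),\qquad
 V(\bl)=\za\bigl((\bl')^\sharp\bigr).
\]
By Lemma \ref{lem:reg}, $\per U(\bl)=\zt(\bl^\sharp)$. We saw above that $\bl'=\tau(\bk)$ for some $\bk\in I_k$. So by Theorem \ref{thm:main}, $\per V(\bl)$ is the same half-range sum with an extra factor $(-1)^m$, where $m$ is the largest variable. Consequently,
\begin{align}\label{eq:parity}
 2\,\zeta^{(2)}_{\A,e}(\bl^\sharp)=\per\bigl(U(\bl)+(-1)^eV(\bl)\bigr).
\end{align}

We claim that
\begin{align}\label{eq:U}
 U(\bl)\in2^{r+1}L_{k,r}+D_{r-1}\fA_k .
\end{align}
If $k>r$, this follows from Lemma \ref{lem:reg}. If $k=r$, then $\bl=(\{1\}^r)$. Put $\lambda=\za(\bar1)$. Modulo lower depth, the harmonic product is the shuffle product of letters. Since $\za(1)=0$, $\eta(1)=-1$ and $\eta(\bar1)=1$, we obtain, modulo $D_{r-1}\fA_r$,
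\[
 \za\bigl(S([\bl])\bigr)\equiv\sum_{i=0}^r\frac{\lambda^i}{i!}\,\frac{\lambda^{r-i}}{(r-i)!}
 =2^r\frac{\lambda^r}{r!}\equiv2^r\za(\{\bar1\}^r).
\]
By Theorem \ref{thm:DG}, $U(\bl)$ lies in $4^rL_{r,r}+D_{r-1}\fA_r$. This proves \eqref{eq:U}.

Now express the classes of
\[
 2^{-r}\bigl(U(\bl)+(-1)^eV(\bl)\bigr),\qquad\bl\in O_{k,r},
\]
in the basis $\{\za(\bl')\}$ of $D_r\fA_k/D_{r-1}\fA_k$. By \eqref{eq:triangular} and \eqref{eq:U}, the resulting square matrix has entries in $\Z_{(2)}$ and is congruent to the identity modulo $2$. It is therefore invertible. Letting $r$ vary, we see that the elements $U(\bl)+(-1)^eV(\bl)$ form a basis of $\fA_k$. The theorem follows from \eqref{eq:parity} and $\per(\fA_k)=\E_k$.
\end{proof}

\end{document}
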